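\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teor}{Theorem}
\newtheorem{opr}{Definition}
\newtheorem{lem}{Lemma}

\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{On universal sets of Gaussian integers:\\ a parity argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Over $\Z$, a polynomial of degree $n$ can be tested for being
integer-valued at $n+1$ fixed points. Volkov and Petrov proved that
over $\Z[i]$ no $n+1$ points suffice when $n$ is large. We give a
short proof of their theorem, based on reflections and parity. It
needs nothing about the distribution of primes, and it applies to
every $n\geq 2^{16}$.
\end{abstract}

\section{Introduction}

A polynomial $f$ over the field of fractions of a domain $R$ is
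\emph{integer-valued} if it maps $R$ into $R$; the standard
reference is \cite{CC}. A set $M\subset R$ is \emph{$n$-universal}
if the conditions $\deg f\leq n$ and $f(M)\subset R$ force $f$ to be
integer-valued. The model example is $\{0,1,\dots,n\}\subset\Z$. Does
$\Z[i]$ have equally small universal sets?

Wood \cite{Wood} proved that they cannot be obtained for all $n$ as
the initial segments of one sequence. Volkov and Petrov \cite{VP}
proved that for large $n$ they do not exist at all. Their argument
symmetrizes the set by means of a rearrangement inequality for pairs
of lines. It then uses two primes of the form $4k+3$, close to
$\sqrt n$ and $\sqrt{n/2}$, which come from the prime number theorem
for progressions. Byszewski, Fr\k{a}czyk and Szumowicz \cite{BFS}
extended this method to all imaginary quadratic fields. Fr\k{a}czyk
and Szumowicz \cite{FS} treated all number fields other than
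$\mathbb{Q}$, adding potential theory and linear forms in logarithms.
See \cite{Sz} for a survey.

Below $R=\Z[i]$, and \emph{prime} means Gaussian prime. We write
$v_p$ for the exponent of a prime $p$, and $|M|$ for the number of
elements of a set $M$. There are $|\alpha|^2$ residue classes modulo
$\alpha\ne0$. The \emph{rows} of $M\subset\Z[i]$ are the sets
$\{x\in\Z: x+iy\in M\}$ for fixed $y\in\Z$, and its \emph{columns}
are defined in the same way.

Our purpose is to simplify the proof of the main theorem of
\cite{VP}. An explicit threshold comes out of the argument.

\begin{teor}\label{main}
If $n\geq 2^{16}$, then no set of $n+1$ Gaussian integers is
$n$-universal.
\end{teor}

The idea is as follows. Such a set would be nearly symmetric about two
points, which we may take to be $\frac12$ and $\frac{1+i}2$. Each
centre gives a product of Gaussian integers, and by parity the first
product divides the second. But the centres have different
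denominators, $2$ and $1-i$, and this makes the second product the
smaller one. This step, which appears to be new, replaces the prime
number theorem. A reflection replaces the rearrangement
inequality, and a determinant replaces the prime-by-prime analysis of
the Lagrange polynomials. The arithmetic used does not go beyond
unique factorization in $\Z[i]$.

For completeness, the last section recovers the other result of
\cite{VP}, the existence of $n$-universal sets of size $O(n)$. It
plays no part in the proof of Theorem~\ref{main}.

\begin{teor}\label{linear}
For every $n\geq1$ some set of at most $2n+2$ Gaussian integers is
$n$-universal.
\end{teor}

\section{Proof of Theorem \ref{main}}

Suppose that $C\subset\Z[i]$ is $n$-universal and $|C|=n+1\geq2$.

\begin{opr}
The \emph{volume} of $B=\{b_0,\dots,b_n\}$ is the Vandermonde
determinant $V(B)=\prod_{j<l}(b_l-b_j)$, taken up to sign.
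\end{opr}

The statements of the first two lemmas, and the device of counting
congruent pairs, come from \cite{VP}. We prove the lemmas in the
opposite order, which is shorter.

\begin{lem}\label{vol}
If $B\subset\Z[i]$ and $|B|=n+1$, then $V(C)$ divides $V(B)$. In
particular, $|V(C)|\leq|V(B)|$.
\end{lem}

\begin{proof}
For $c\in C$ let $Q_c$ be the polynomial of degree $n$ equal to $1$
at $c$ and to $0$ on the rest of $C$. It is integer-valued, because
$C$ is $n$-universal. By interpolation,
$b^j=\sum_{c\in C}Q_c(b)\,c^j$ for $b\in B$ and $0\leq j\leq n$.
Taking determinants gives
$V(B)=\pm\det\bigl(Q_c(b)\bigr)\cdot V(C)$.
\end{proof}

\begin{lem}\label{unif}
Modulo a prime power $p^k$, the numbers of points of $C$ in any two
residue classes differ by at most one.
\end{lem}

\begin{proof}
Call a set with this property \emph{balanced} modulo $p^k$, and let
$e_k(X)$ be the number of unordered pairs of distinct points of $X$
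congruent modulo $p^k$. Among sets of $n+1$ points, $e_k$ is smallest
exactly on the balanced ones. Indeed, it has the same value on all of
them, and it drops when a point moves from its class to a class
with at least two points fewer.

Let $q=|p|^2$, and let $r_0=0,r_1,\dots,r_{q-1}$ represent the
classes modulo $p$. Write $j=\sum d_sq^s$ in base $q$ and put
$b_j=\sum r_{d_s}p^s$ (a classical sequence, see \cite{CC}).
Comparing digits, we get
\begin{equation}\label{digits}
b_j\equiv b_l \pmod{p^k}\iff j\equiv l\pmod{q^k}.
\end{equation}
So $B=\{b_0,\dots,b_n\}$ is balanced modulo every $p^k$, and
$e_k(B)\leq e_k(C)$ for all $k$. On the other hand, Lemma~\ref{vol}
gives
$$
\sum_{k\geq1}e_k(C)=v_p(V(C))\leq v_p(V(B))=\sum_{k\geq1}e_k(B).
$$
Hence $e_k(C)=e_k(B)$ for all $k$, and $C$ is balanced too.
\end{proof}

Next we find the shape of $C$. It is the symmetrized shape that occurs
in \cite{VP,BFS}, but we reach it by two-point symmetrization, also
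called polarization. This is a standard tool in analysis \cite{BT};
for discrete versions see \cite{Pr} and the appendix of \cite{HHH}.
Translations by Gaussian integers, negation and complex conjugation
preserve $n$-universality. So we may translate $C$ and reflect it in
the coordinate axes.

\begin{lem}\label{shape}
After such a motion, every row and every column of $C$ is an initial
segment, possibly empty, of the sequence $0,1,-1,2,-2,\dots$
\end{lem}

\begin{proof}
For $k\in\Z$ let $\sigma$ be the reflection in the vertical line
$x=k/2$; it preserves $\Z[i]$. Put $S=C\cap\sigma C$. Let $L_k$ and
$R_k$ be the parts of $C\setminus S$ to the left and to the right of
the line (points of $C$ on the line belong to $S$).

We claim that $L_k$ or $R_k$ is empty. Replace $R_k$ by $\sigma R_k$,
which is disjoint from $C$. The distances within $S\cup L_k$ and
within $R_k$ do not change. Those between $R_k$ and $S$ are permuted,
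since $\sigma S=S$. Every distance between $R_k$ and $L_k$ strictly
decreases. If both sets were non-empty, the absolute value of the
volume would decrease, contrary to Lemma~\ref{vol}.

The set $L_k$ is empty for very negative $k$ and equals $C$ for very
large $k$. Choose $k$ with $L_k=\emptyset$ and $L_{k+1}\ne\emptyset$;
then $R_{k+1}=\emptyset$. Thus, if a point of $C$ lies outside the
strip $k/2\leq x\leq(k+1)/2$, its mirror image in the nearer edge of
the strip also lies in $C$. A map $x\mapsto\pm x+t$ with $t\in\Z$
takes the strip to $0\leq x\leq1/2$. Now a row containing $x<0$
contains $-x$, and a row containing $x>0$ contains $1-x$. In both
cases this is the predecessor of $x$ in our sequence, so the rows are
initial segments. The same argument in the $y$-coordinate handles
the columns, and it only permutes the rows.
\end{proof}

Let $m$ be the power of two with $m^2/4<n+1\leq m^2$. Up to a unit it
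is a power of the prime $1+i$, and there are $m^2\geq|C|$ classes
modulo $m$. By Lemma~\ref{unif}, no two points of $C$ are congruent
modulo $m$. Hence rows and columns, being intervals, have at most
$m$ elements, and by Lemma~\ref{shape} the set $C$ lies in the
$m\times m$ square
$$
T=\{x+iy\in\Z[i]:\ 1-m/2\leq x,y\leq m/2\}.
$$

Each of the maps $t\mapsto-t$ and $t\mapsto1-t$ changes an initial
segment of $0,1,-1,\dots$ by replacing at most one element. So each of
the reflections in the lines $x=0$, $x=\frac12$, $y=0$, $y=\frac12$
changes $C$ by replacing at most $m$ points. The half-turns
$z\mapsto1-z$ and $z\mapsto1+i-z$ are products of two of these
reflections, so each replaces at most $2m$ points. The second
half-turn also preserves $T$. Therefore the centrally symmetric sets
$$
D=C\cap(1-C),\qquad E=C\cup(1+i-C)
$$
satisfy
\begin{equation}\label{sandwich}
D\subset C\subset E\subset T,\qquad
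|C\setminus D|\leq2m,\qquad |E\setminus C|\leq 2m.
\end{equation}
Consider the linear functions vanishing at their centres,
$$
u(z)=2z-1,\qquad w(z)=(1-i)z-1=\frac{u(z)-i}{1+i}.
$$
Their values on $\Z[i]$ are not divisible by $1+i$, and in particular
are non-zero. The next lemma is the key step.

\begin{lem}\label{parity}
The product $U=\prod_{z\in D}u(z)$ divides $W=\prod_{z\in E}w(z)$.
\end{lem}

\begin{proof}
Since $1+i$ does not divide $U$, it is enough to consider a prime
$p\nmid2$. Let $s_k$ and $t_k$ be the numbers of factors divisible
by $p^k$ in $U$ and in $W$ respectively. Each of the conditions
$p^k\mid u(z)$ and $p^k\mid w(z)$ defines one residue class modulo
$p^k$. As $D\subset C\subset E$, Lemma~\ref{unif} gives
$s_k\leq t_k+1$.

But $u(1-z)=-u(z)$ and $w(1+i-z)=-w(z)$, so the factors of each
product split into pairs of opposite numbers. Thus $s_k$ and $t_k$
are both even, and therefore $s_k\leq t_k$. Summing over $k\geq1$, we
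get $v_p(U)\leq v_p(W)$.
\end{proof}

It remains to compare absolute values. We have
$$
\frac{|w(z)|}{|u(z)|}\leq\frac1{\sqrt2}\left(1+\frac1{|u(z)|}\right).
$$
This is less than $\frac34$ if $|u(z)|\geq17$. At the remaining
points of $\Z[i]$, of which there are at most $17^2=289$, it is at
most $\sqrt2<2\cdot\frac34$. Also $|w(z)|\leq m$ on $T$. By
Lemma~\ref{parity} and \eqref{sandwich},
$$
1\leq\frac{|W|}{|U|}
=\prod_{z\in D}\frac{|w(z)|}{|u(z)|}\prod_{z\in E\setminus D}|w(z)|
\leq 2^{289}\left(\frac34\right)^{m^2/4-2m}m^{4m}.
$$
The right-hand side tends to $0$ as $m\to\infty$, so $n$ is bounded.

To be explicit, $n\geq2^{16}$ implies $m\geq512$. Since
$\log_2\frac43>\frac25$, the binary logarithm of the right-hand side
is then less than $m\,(2+4\log_2m-m/10)$, which is negative. This
contradiction proves Theorem~\ref{main}.

\section{Universal sets of linear size}

We turn to Theorem~\ref{linear}. The use of the Chinese remainder
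theorem here is taken from \cite{BFS}, where it yields the stronger
bound $n+2$.

Fix a prime $p$, and let $b_0,\dots,b_n$ be any points satisfying
\eqref{digits} for all $k$. Consider the Newton polynomials
$$
g_l(z)=\prod_{j<l}\frac{z-b_j}{b_l-b_j},\qquad 0\leq l\leq n.
$$
For $z\in\Z[i]$, the power $p^k$ divides at least
$\lfloor l/q^k\rfloor$ factors of the numerator and exactly that many
factors of the denominator. So the values of $g_l$ are $p$-integral,
that is, they have $v_p\geq0$. The matrix $(g_l(b_j))$ is triangular
with ones on the diagonal. Hence a polynomial of degree at most $n$
with integer values at $b_0,\dots,b_n$ is a combination of the $g_l$
with $p$-integral coefficients, and all its values on $\Z[i]$ are
$p$-integral.

As $q^n>n$, property \eqref{digits} survives when $b_0,\dots,b_n$ are
changed by multiples of $p^n$. By the Chinese remainder theorem, one
choice of these points serves all primes $p\mid n!$ at once. For
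$p\nmid n!$ the same conclusion follows from Lagrange interpolation at
$0,1,\dots,n$, where the denominators divide $n!$. So
$\{0,1,\dots,n\}\cup\{b_0,\dots,b_n\}$ is $n$-universal, and
Theorem~\ref{linear} follows.

\end{document}
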